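\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
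\DeclareMathOperator{\Char}{Char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{$\FI$-hyperhomology and abelian covers of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adapting the hyperhomology method of Miller--Wilson, we prove integral representation stability, in a linear range, for the mod $m$ and universal abelian covers of the ordered configuration spaces of the plane. With $m$ inverted we obtain the optimal range. In particular, every cohomology group of the level $4$ braid group is uniformly representation stable. This extends a theorem of Kordek--Margalit from degree one to all degrees and proves their conjecture on Albanese cohomology. We also show that the $j$th characteristic variety of a pure braid group is determined by the case of $4j$ strands.
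\end{abstract}

\section{Introduction}

This paper establishes representation stability for the abelian covers of the ordered configuration spaces of the plane. For configuration spaces themselves, stability is due to Church--Farb \cite{CF}, Church \cite{Ch} and Church--Ellenberg--Farb \cite{CEF}, and Miller--Wilson \cite{MW} give linear integral ranges for all connected manifolds of dimension at least $2$. Much less is known about covers. Kordek--Margalit \cite{KM} proved stability for the first rational homology group of the mod $2$ cover, and left the higher homology groups open. We treat all homological degrees, all moduli, and integral coefficients.

Let $P_n$ be the pure braid group on $n$ strands. For an integer $m\geq 0$, let
$$K_n(m)=\ker\big(P_n\longrightarrow H_1(P_n;\Z/m)\big).$$
Thus $K_n(0)$ is the commutator subgroup $[P_n,P_n]$, whose homology groups are the Alexander invariants of the braid arrangement. For $m\geq1$, the group $K_n(m)$ is the fundamental group of the variety obtained from the configuration space by adjoining $m$th roots of all the differences $z_b-z_a$. Brendle--Margalit \cite{BM} showed that $K_n(2)$ is the \emph{level $4$ braid group} $B_n[4]$, the kernel of the mod $4$ reduction of the Burau representation at $t=-1$.

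For $U\subseteq[n]=\{1,\dots,n\}$, the Artin generators with both indices in $U$ generate a copy $P_U$ of a pure braid group inside $P_n$, and $K_U(m)\subseteq K_n(m)$. We say that $H_j(K(m);\kk)$ has \emph{generation degree $\leq g$} if, for every $n$, the group $H_j(K_n(m);\kk)$ is spanned by the images of the groups $H_j(K_U(m);\kk)$ with $|U|\leq g$.

\begin{theorem}\label{integral}
For all $m\geq0$ and $j\geq 0$, the homology $H_j(K(m);\Z)$ has generation degree $\leq 8j$.
\end{theorem}

Away from the primes dividing $m$, we find the generation degree exactly.

\begin{theorem}\label{sharp}
For all $m\geq2$ and $j\geq 0$, the homology $H_j(K(m);\Z[1/m])$ has generation degree exactly $4j$.
\end{theorem}

To our knowledge, no finite bound was known for any $j\geq2$ and $m\neq1$, even rationally. We do not know whether $8j$ can be lowered to $4j$ in Theorem~\ref{integral}. The homology groups are freely induced from their generators (Lemma~\ref{split}), which gives the following.

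\begin{corollary}\label{polynomial}
Fix $m$ and $j$. There are abelian groups $G_0,\dots,G_{8j}$ such that
$$H_j(K_n(m);\Z)\;\cong\;\bigoplus_{k=0}^{8j}G_k^{\oplus\binom nk}\qquad\text{for all }n\geq0.$$
If $m\geq 2$, the torsion in these groups has exponent bounded independently of $n$, and the $j$th Betti number of $K_n(m)$ is given for all $n\geq0$ by a polynomial in $n$ of degree exactly $4j$.
\end{corollary}

The natural symmetry group of the homology of $B_n[4]$ is $\cZ_n=B_n/B_n[4]$, a nonsplit extension of $S_n$. Kordek--Margalit classified its irreducible representations and defined uniform representation stability for it; we review this in Section~\ref{characters}. They proved that $H_1(B_n[4];\C)$ is uniformly representation stable \cite[Theorem 1.5]{KM}. They also showed that for $n\geq15$ the subalgebra $H^*_{\mathrm{Alb}}$ generated by $H^1$ is a proper subalgebra of the cohomology \cite[Theorem 1.8]{KM}, so the usual route to higher degrees is closed. They conjectured that $H^j_{\mathrm{Alb}}$ is uniformly representation stable for $n\geq4j$ \cite[Conjecture 1.10]{KM}. We prove that the entire cohomology stabilizes in this range.

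\begin{theorem}\label{levelfour}
For every $j$, the sequences of $\cZ_n$-representations
$$H_j(B_n[4];\C),\qquad H^j(B_n[4];\C),\qquad H^j_{\mathrm{Alb}}(B_n[4];\C)$$
are uniformly representation stable for $n\geq4j$. This range is optimal.
\end{theorem}

Theorems~\ref{sharp} and~\ref{levelfour} rest on a vanishing theorem for rank one local systems. Let $\kk$ be a field and $\chi\colon P_n\to\kk^\times$ a character. Let $\Gamma_\chi$ be the graph on $[n]$ in which $a$ and $b$ are joined if $\chi$ is nontrivial on the Artin generator $A_{ab}$. The \emph{support} of $\chi$ is the set of non-isolated vertices. Let $c(\chi)$ be the least number of edges of $\Gamma_\chi$ needed to cover the support.

\begin{theorem}\label{rankone}
If $2j<c(\chi)$, then $H_j(P_n;\chi)=H^j(P_n;\chi)=0$. In particular, these groups vanish if the support of $\chi$ has more than $4j$ elements.
\end{theorem}

Let $\Char^j(P_n)$ be the \emph{$j$th characteristic variety}, the set of characters $\chi$ with $H^i(P_n;\chi)\neq0$ for some $i\leq j$. Let $p_U\colon P_n\to P_U$ be the map that forgets the strands outside $U$.

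\begin{corollary}\label{charvar}
For $n\geq4j$ and any field $\kk$,
$$\Char^j(P_n)=\bigcup_{|U|=4j}p_U^*\Char^j(P_U).$$
A nontrivial complex character has $H^1(P_n;\chi)\neq0$ if and only if it is pulled back from $\C-\{0,1\}$ along the cross-ratio of four of the points $z_1,\dots,z_n,\infty$. In that case $H^1(P_n;\chi)\cong\C$.
\end{corollary}

The subtori in the second statement were found by Cohen--Suciu \cite{CS}. The corollary shows that there are no further components, translated away from the trivial character. Kordek--Margalit record this question as open in the discussion after \cite[Theorem 1.14]{KM}.

\begin{remark}
Our strategy comes from Miller--Wilson \cite{MW}. They prove a vanishing line for the $\FI$-hyperhomology of the cochains on configuration spaces by resolving these cochains in terms of punctured manifolds. Unlike bounds on individual cohomology groups, such a line survives any number of extensions without loss. This suits abelian covers, where noetherian arguments are unavailable: the coefficient rings have one variable for each pair of points, and the symmetric ideals defined by cycles do not satisfy the ascending chain condition.

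We filter the coefficients by graphs. The part indexed by graphs with no large matching is built from configuration spaces of punctured planes, and satisfies a vanishing line of the Miller--Wilson type. The remaining part reflects the ramification of our covers along the diagonals, and has no counterpart in \cite{MW}. We show that it contributes nothing in low degrees by slitting the plane along a ray.
\end{remark}

\begin{remark}
Casto \cite{Casto} and Bibby--Gadish \cite{BiGa} proved stability for orbit configuration spaces, which are covers that do not ramify along the diagonals. For the cyclic cover defined by the total winding number, Settepanella \cite{Set} proved a stability theorem that concerns characters taking the same value on every $A_{ab}$, and Miller--Tosteson \cite{MT} proved integral representation stability. Koban--McCammond--Meier \cite{KMM} used the graph of a character, together with commuting twists, to reduce the BNS invariant of $P_n$ to three and four strands. Theorem~\ref{rankone} is a cohomological analogue of that reduction in all degrees.
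\end{remark}

\section{Abelian covers and hyperhomology}

This section identifies the generators of $H_j(K(0);\Z)$ with hyperhomology groups. We start with a splitting modelled on the structure theorem for $\FI\sharp$-modules \cite[Theorem 4.1.5]{CEF}.

Let $T$ be a finite set of positive integers. An \emph{edge} is a two-element subset of $T$, and a \emph{graph} is a set of edges. For an edge $e=\{a<b\}$, put $z_e=z_b-z_a\colon\C^T\to\C$. Let $F_T\subseteq\C^T$ be the locus where no $z_e$ vanishes, based at $z_a=a$, and let $P_T=\pi_1(F_T)$. The group $H_1(P_T)$ is free abelian on the Artin generators $A_e$, and the winding numbers of the functions $z_e$ form the dual basis.

For $U\subseteq T$, the forgetful map $p\colon P_T\to P_U$ fixes $A_e$ if $e\subseteq U$ and kills it otherwise. It has a section $\iota$ with $\iota(A_e)=A_e$. Both maps preserve the subgroups $K(m)$.

\begin{definition}
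Fix $m$ and a coefficient ring $\kk$. The \emph{Brunnian homology} is
$$\Br_j(T;\kk)=\bigcap_{a\in T}\ker\Big(H_j(K_T(m);\kk)\xrightarrow{\;p_*\;}H_j(K_{T-a}(m);\kk)\Big).$$
Up to isomorphism it depends only on the cardinality of $T$.
\end{definition}

\begin{lemma}\label{split}
The maps $\iota_*$ give an isomorphism $\bigoplus_{U\subseteq T}\Br_j(U;\kk)\cong H_j(K_T(m);\kk)$. Under it, the forgetful map to $T'\subseteq T$ is the projection onto the summands with $U\subseteq T'$. In particular, the generation degree is $\leq g$ if and only if $\Br_j(T;\kk)=0$ whenever $|T|>g$.
\end{lemma}

\begin{proof}
Let $\epsilon_a$ be the composite $P_T\to P_{T-a}\to P_T$. Evaluating on generators shows that the $\epsilon_a$ are commuting idempotents. On homology, the operators $\prod_{a\in U}(1-\epsilon_a)\prod_{a\notin U}\epsilon_a$ are orthogonal idempotents with sum $1$, and the one indexed by $U$ has image $\iota_*\Br_j(U;\kk)$.
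\end{proof}

We compute homology as compactly supported cohomology of sheaves, for which our reference is \cite[Chapters II and III]{KS}. From now on $\kk$ is $\Z$ or a field. All complexes of sheaves will be bounded and have free stalks, so their tensor products are derived tensor products. We write $\kk_Y$ for the constant sheaf on a locally closed set $Y$, extended by zero.

\begin{definition}
For a complex $\cP$ on a space $Y$, let $\tp(Y;\cP)$ be the largest $k$ with $H^k_c(Y;\cP)\neq0$, or $-\infty$ if there is none. If $Y$ is open in $\C^T$, put
$$h_i(Y;\cP)=H_c^{2|T|-i}(Y;\cP),\qquad \delta(\cP)=2|T|-\tp(Y;\cP).$$
\end{definition}

Thus $\delta(\cP)$ is the lowest degree in which $h_*$ is nonzero. If $\cP$ is a local system, then $h_i(Y;\cP)=H_i(Y;\cP)$ by Poincar\'e duality. We use four standard facts.

\begin{enumerate}
\item[(S1)] By the long exact sequences, an upper bound on $\tp$ may be checked on the pieces of a finite stratification of $Y$, or of a finite filtration of $\cP$.
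\item[(S2)] If $Y$ maps to a $b$-manifold and $\tp\leq k$ on every fibre, then $\tp(Y;\cP)\leq b+k$. In particular, a lower bound on $\delta$ may be checked after fixing some of the coordinates in all possible ways.
\item[(S3)] By the K\"unneth formula, $\tp$ is subadditive under external tensor products.
\item[(S4)] Suppose the cohomology sheaves of $\cP$ are locally constant on the strata of a stratification. Then $\cP$ is constant along stratum-preserving isotopies \cite[\S2.7]{KS}. Hence $R^kf_!\cP$ is a local system if $f$ is a stratified fibre bundle over a manifold. Likewise, an open inclusion induces an isomorphism on $H_c^*$ if it is isotopic to a homeomorphism through stratum-preserving open embeddings.
\end{enumerate}

\begin{definition}
Let $\cN$ be a cube of sheaves on $\C^T$, meaning sheaves $\cN_U$ for $U\subseteq T$ with compatible maps $\cN_U\to\cN_{U'}$ for $U'\subseteq U$. Its total complex is
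$$\Tot\cN=\Big[\cN_T\longrightarrow\bigoplus_{|T-U|=1}\cN_U\longrightarrow\bigoplus_{|T-U|=2}\cN_U\longrightarrow\cdots\Big],$$
with the usual signs and with $\cN_T$ in degree $0$. Its \emph{hyperhomology} is $\HH_i(T;\cN)=h_i(\C^T;\Tot\cN)$.
\end{definition}

A \emph{coefficient system} $N$ consists of $P_U$-modules $N_U$ and compatible equivariant maps $N_U\to N_{U'}$. It defines a cube of sheaves, by pulling $N_U$ back to $F_U\times\C^{T-U}$ and extending by zero. The sheaf indexed by $U$ has $h_i=H_i(F_U;N_U)$, and there is a natural map
$$\HH_i(T;N)\longrightarrow H_i(F_T;N_T).$$
For constant field coefficients, $\HH_*(T;N)$ is dual to the $\FI$-hyperhomology of the cochains on configuration spaces studied in \cite{MW}. The definition uses only the subsets of $T$, so it applies even though the symmetric group need not act on our covers.

Our main example is $R_U=\Z[H_1(P_U)]=\Z[t_e^{\pm1}: e\subseteq U]$, with the maps that set variables equal to $1$. Shapiro's lemma gives $H_i(F_U;R_U)=H_i(K_U(0);\Z)$.

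\begin{lemma}\label{collapse}
Let $m=0$. The map $\HH_j(T;R)\to H_j(F_T;R_T)$ is injective with image $\Br_j(T;\Z)$.
\end{lemma}

\begin{proof}
The rows of the first page of the hyperhomology spectral sequence are the complexes
$$H_q(K_T(0))\longrightarrow\bigoplus_{a}H_q(K_{T-a}(0))\longrightarrow\cdots.$$
By Lemma~\ref{split}, such a row is the sum over $U\subseteq T$ of $\Br_q(U;\Z)$ tensored with the augmented cochain complex of the simplex on $T-U$. Only the summand $U=T$ has homology.
\end{proof}

\section{The graph resolution}

In this section, we obtain a vanishing line for covers that do not ramify along the diagonals. The tool is a resolution going back to Bendersky--Gitler \cite{BG}; see also Totaro \cite{Totaro}.

Let $E$ be a graph on a finite set $L$, and let $O_E\subseteq\C^L$ be the locus where $z_e\neq0$ for all $e\in E$. For a partition $\pi$ of $L$, let $\Delta_\pi$ be the subspace on which the coordinates in each block agree, and let $\rk\pi$ be its complex codimension. Let $\pi(G)$ denote the partition of $L$ into the components of a graph $G$. The \emph{graph resolution} of $\kk_{O_E}$ is
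$$\cC_E=\bigotimes_{e\in E}\big[\kk\to\kk_{\{z_e=0\}}\big]=\bigoplus_{G\subseteq E}\kk_{\Delta_{\pi(G)}}[-|G|].$$
For $E'\subseteq E$, the projection $\cC_E\to\cC_{E'}$ lifts the natural map $\kk_{O_E}\to\kk_{O_{E'}}$.

\begin{lemma}[{See \cite{BG,Totaro}}]\label{graphres}
Filter $\cC_E$ by $\rk\pi(G)$. The associated graded complex is $\bigoplus_\pi\kk_{\Delta_\pi}\otimes D_\pi$, where $D_\pi$ is spanned by the graphs $G\subseteq E$ with $\pi(G)=\pi$. The cohomology of $D_\pi$ is free and concentrated in degree $\rk\pi$.
\end{lemma}

\begin{proof}
Only the last sentence needs an argument. The complex $D_\pi$ is a tensor product, over the blocks, of complexes $D(Q)$ spanned by the connected spanning subgraphs of a graph $Q$. Allow $Q$ to be a multigraph. If it has a loop, then $D(Q)$ is acyclic. For any other edge $e$ there is an exact sequence
$$0\to D(Q/e)[-1]\to D(Q)\to D(Q-e)\to0,$$
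and we induct on the number of edges.
\end{proof}

Suppose that $\pi$ has $u$ singleton blocks and $v$ larger blocks. Then $|L|=u+v+\rk\pi$ and $v\leq\rk\pi$, so
\begin{equation}\label{count}
\rk\pi+2v+\tfrac32u\;\leq\;\tfrac32|L|.
\end{equation}

For trivial covers, the next proposition is the vanishing line of \cite{MW} for a planar surface.

\begin{proposition}\label{line}
Let $X\subseteq\C$ be a nonempty connected open set. For each $i\in L$, let $f_i\colon X_i\to X\subseteq\C$ be a connected covering space, and put $\cG_i=f_{i!}\Z$, with its trace map $\cG_i\to\Z$. Consider the cube
$$\cN_U=\Z_{F_U\times\C^{L-U}}\otimes\bigotimes_{i\in U}z_i^*\cG_i,\qquad U\subseteq L.$$
Then $\HH_j(L;\cN)=0$ for $|L|>2j$.
\end{proposition}

\begin{proof}
Replace the first factor of $\cN_U$ by the graph resolution of the complete graph on $U$, and filter as in Lemma~\ref{graphres}. A partition $\pi$ of $L$ occurs at $U$ exactly when $U$ contains all its non-singleton blocks, and then $D_\pi$ does not depend on $U$. The corresponding piece of $\Tot\cN$ is therefore $D_\pi$ tensored with an external tensor product on $\Delta_\pi$, having one factor for each block.

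A non-singleton block $\beta$ gives the sheaf $\bigotimes_{i\in\beta}\cG_i$ on $\C$, which has $\tp\leq2$. A singleton $i$ gives the complex $[\cG_i\to\Z]$. Its group $H_c^k$ is $\widetilde H_{2-k}(X_i)$, so it has $\tp\leq1$. By (S3) and \eqref{count}, the piece has $\tp\leq\rk\pi+2v+u\leq\frac32|L|$. Hence $\delta(\Tot\cN)\geq|L|/2$.
\end{proof}

\section{The slit filtration}

We now turn to coefficients that do ramify along the diagonals. We will show that each edge in a matching of suitably ramified diagonals improves the vanishing range by one half. Filtering a configuration space by the number of points on a submanifold is a classical technique; see for instance \cite{BCT}.

\begin{definition}
An \emph{edge complex} is a complex $\cF$ on $\C$ with two properties. On $\C^\times$ it is quasi-isomorphic to a local system of free modules in degree $0$, and its stalk at $0$ has no cohomology above degree $1$. It is \emph{active} if $H^*_c(B;\cF)=0$ for every open half-plane $B$ containing $0$.
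\end{definition}

\begin{example}\label{edgeexamples}
We need three edge complexes.
\begin{enumerate}
\item[(a)] The constant sheaf $\kk$.
\item[(b)] The rank one local system on $\C^\times$ with monodromy $t$ in a field $\kk$, extended by zero. We call it $\cE_t$. It is active if $t\neq1$.
\item[(c)] The complex $\cA=[\cL\xrightarrow{\tr}\Z]$ in degrees $0$ and $1$, where $\cL=\exp_!\Z$ for the map $\exp\colon\C\to\C$. On $\C^\times$ it is quasi-isomorphic to $\ker(\tr)$, and its stalk at $0$ is $\Z[-1]$. It is active because $B$ and $\exp^{-1}(B)$ are both contractible.
\end{enumerate}
\end{example}

Fix a finite set $V$ and an edge complex $\cF_e$ for each edge $e\subseteq V$. Fix also a subset $Z\subseteq V$ and distinct values for the coordinates indexed by $Z$. Let $X$ be the plane punctured at these values. For $T\subseteq V-Z$ and $Y\subseteq X$ open, let $\Omega_T(Y)\subseteq Y^T$ be the open set on which no three coordinates agree. On $\Omega_T(X)$ we consider
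$$\cP_T=\bigotimes_{e\subseteq T\cup Z,\ e\not\subseteq Z}z_e^*\cF_e.$$
Stratify $\Omega_T(X)$ according to which pairs of coordinates agree. The cohomology sheaves of $\cP_T$ are locally constant on strata. A stratum with $k$ such pairs has dimension $2|T|-2k$, and the stalks along it have cohomology in degrees $\leq k$. Consequently
\begin{equation}\label{nonneg}
\delta(\cP_T)\geq0.
\end{equation}

\begin{proposition}\label{slit}
Suppose that $T$ contains $r$ pairwise disjoint edges with active edge complexes, and let $L\subseteq T$ be disjoint from these edges. Assume that $\delta(\cP_{U})\geq|U\cap L|/2$ for every $U\subseteq T$. Then
$$\delta(\cP_T)\geq\frac{r+|L|}{2}.$$
\end{proposition}

\begin{proof}
We induct on $r$, the case $r=0$ being part of the hypothesis. Let $q$ be an integer with $2q<r+|L|$. We must show that $h_q(\Omega_T(X);\cP_T)=0$.

Let $e=\{a<b\}$ be one of the $r$ edges, and put $T'=T-e$ and $n=|T'|$. Deleting a vertex from $T'$ destroys at most one of the other edges or one element of $L$, and not both. Thus, for $W\subseteq T'$, induction gives
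$$\delta(\cP_{T'-W})\geq\frac{r+|L|-1-|W|}{2}>q-\max(1,|W|).$$
Since degrees are integers,
\begin{equation}\label{inductive}
\delta(\cP_{T'-W})\geq q+1-\max(1,|W|).
\end{equation}

After a translation, all punctures have negative real part. Let $B$ be the open right half-plane, let $X_-$ be the part of $X$ in the open left half-plane, and let $C=[1,\infty)$. Each of the inclusions $X_-\subseteq X-C\subseteq X$ is isotopic to a homeomorphism. By (S4), the induced inclusions of the spaces $\Omega_U(-)$ give isomorphisms on $H^*_c$.

\smallskip\noindent\emph{Step 1: the fibres.}
Consider $f=(z_a,z_b)\colon\Omega_T(X)\to X^2$. By isotopy extension, it is a stratified fibre bundle over the diagonal and over its complement $F_2(X)$. Both are connected, so it suffices to study the fibres over $y=(1,2)$ and $y=(1,1)$. Put $\eta=0$ in the first case and $\eta=1$ in the second.

Let $Y_W\subseteq f^{-1}(y)$ be the locus where the set of $i\in T'$ with $z_i\in C$ is exactly $W$. Then $Y_\emptyset$ is open in the fibre, and
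$$Y_W=C_W\times\Omega_{T'-W}(X-C),$$
where $C_W\subseteq C^W$ is the set on which no three coordinates indexed by $W\cup e$ agree. Decompose $C_W$ into open cells according to the order of these coordinates on $C$. A cell on which exactly $k$ pairs other than $e$ agree has dimension $|W|-k$.

Fix a point of such a cell. The set $\C-C$ is simply connected, so each factor of $\cP_T$ joining $W\cup e$ to $T'-W$ is constant on $\Omega_{T'-W}(X-C)$. Hence $\cP_T$ restricts there to $\cP_{T'-W}$ tensored with a constant complex having cohomology in degrees $\leq k+\eta$. By (S1), (S2) and \eqref{inductive},
$$\tp(Y_W;\cP_T)\leq|W|+\eta+2(n-|W|)-q-1+\max(1,|W|).$$
In other words,
\begin{equation}\label{fibrebound}
\tp(Y_\emptyset;\cP_T)\leq2n-q+\eta,\qquad \tp(Y_W;\cP_T)\leq2n-q-1+\eta\quad\text{for }W\neq\emptyset.
\end{equation}

\smallskip\noindent\emph{Step 2: moving $a$ and $b$ away from the other points.}
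The group $h_q$ is $H_c^{2n+4-q}$. By \eqref{fibrebound} and (S2), the closed locus $z_a=z_b$ has $\tp\leq2n+3-q$. So its complement $\Omega^\circ=f^{-1}(F_2(X))$ surjects onto $\Omega_T(X)$ on $h_q$.

The fibres over $F_2(X)$ have $\tp\leq2n-q$. Let $\cR$ be the local system $R^{2n-q}f_!\cP_T$ on $F_2(X)$. The Leray spectral sequence gives
$$h_q(\Omega^\circ;\cP_T)=H_c^4(F_2(X);\cR)=H_0(F_2(X);\cR).$$
In the same way, the open subset $O^\circ=F_2(B)\times\Omega_{T'}(X_-)$ has $h_q=H_0(F_2(B);\cR')$ for a local system $\cR'$ mapping to $\cR$. At $y=(1,2)$ this map is
$$H_c^{2n-q}(\Omega_{T'}(X_-);\cP_T)\cong H_c^{2n-q}(Y_\emptyset;\cP_T)\longrightarrow H_c^{2n-q}(f^{-1}(y);\cP_T),$$
which is onto by the second inequality in \eqref{fibrebound}. As $F_2(X)$ is connected, we conclude that $h_q(O^\circ;\cP_T)\to h_q(\Omega_T(X);\cP_T)$ is onto.

\smallskip\noindent\emph{Step 3: using the active edge.}
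This surjection factors through $h_q(O;\cP_T)$, where $O=B^2\times\Omega_{T'}(X_-)$. Fix all the coordinates on $O$ except $z_b$. On the resulting copy of $B$, the complex $\cP_T$ is a translate of $\cF_e$ tensored with a constant complex. It has no compactly supported cohomology, because $\cF_e$ is active. By (S2), $h_q(O;\cP_T)=0$.
\end{proof}

\section{Proof of Theorem~\ref{integral}}

In this section, we combine Propositions~\ref{line} and~\ref{slit}. We first describe the filtration of the coefficients.

For a graph $\Gamma$, let $I^\Gamma=\bigotimes_{e\in\Gamma}(t_e-1)\Z[t_e^{\pm1}]$. As an abelian group, $R_U$ is the direct sum of the $I^\Gamma$ over all graphs on $U$, and the structure maps of $R$ are projections. Let $\cU$ be an \emph{upper set} of graphs on $T$, meaning a set closed under adding edges. The sum of the $I^\Gamma$ over the graphs $\Gamma\in\cU$ that lie in $U$ is an ideal of $R_U$, generated by the corresponding products $\prod_{e\in\Gamma}(t_e-1)$. These ideals form a coefficient system $J(\cU)\subseteq R$.

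Let $\mu(\Gamma)$ be the largest number of pairwise disjoint edges of $\Gamma$. Put $\cU_r=\{\Gamma:\mu(\Gamma)>r\}$ and $J^r=J(\cU_r)$. We deal with $J^r$ and $R/J^r$ in turn.

\begin{proposition}\label{null}
If $r\geq2j$, then the map $H_j(F_T;J^r_T)\to H_j(F_T;R_T)$ is zero.
\end{proposition}

\begin{proof}
We work on $\Omega=\Omega_T(\C)$. The local system $R_T$, extended by zero from $F_T$, is $\bigotimes_ez_e^*\cL$, with $\cL$ as in Example~\ref{edgeexamples}(c). The ideal $(t_e-1)$ corresponds to $\ker(\tr)$ in the factor indexed by $e$. Define a complex in degrees $0$ and $1$ by
$$\cL'=[\cL\oplus\Z\longrightarrow\Z],\qquad(\lambda,k)\longmapsto\tr(\lambda)-k.$$
It contains $\cA$ as a subcomplex, and equals $\cA\oplus\Z$ as a graded sheaf. The map $\lambda\mapsto(\lambda,\tr\lambda)$ is a quasi-isomorphism $\cL\to\cL'$ that takes $\ker(\tr)$ into $\cA$.

As a graded sheaf, $\bigotimes_ez_e^*\cL'$ is the sum over all graphs $\Gamma$ of $\cA^\Gamma=\bigotimes_{e\in\Gamma}z_e^*\cA$, and the differential never removes an edge from $\Gamma$. So the summands with $\Gamma\in\cU_r$ form a subcomplex $\cJ$, filtered with graded pieces $\cA^\Gamma$. Apply Proposition~\ref{slit} with $Z=L=\emptyset$, taking $\cF_e=\cA$ for $e\in\Gamma$ and $\cF_e=\Z$ otherwise. Its hypothesis is \eqref{nonneg}, and it gives $\delta(\cA^\Gamma)\geq\mu(\Gamma)/2>j$. Hence $h_j(\Omega;\cJ)=0$.

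The quasi-isomorphism $\bigotimes_e z_e^*\cL\to\bigotimes_e z_e^*\cL'$ carries $J^r_T$ into $\cJ$. The map in the statement therefore factors through $h_j(\Omega;\cJ)$.
\end{proof}

To filter $R/J^r$ we use a decision tree, in the manner of Forman \cite{Forman}. Write $[\Gamma_0,\Gamma_1]$ for the set of graphs $\Gamma$ with $\Gamma_0\subseteq\Gamma\subseteq\Gamma_1$.

\begin{lemma}\label{tree}
There is an increasing chain of upper sets, from $\cU_r$ to the set of all graphs on $T$, whose successive differences are intervals $[\Gamma_0,\Gamma_1]$ with the following property. The set $V$ of non-isolated vertices of $\Gamma_0$ has at most $3r$ elements, and every edge of $\Gamma_1$ meets $V$.
\end{lemma}

\begin{proof}
We examine an unknown graph $\Gamma$ by asking whether it contains given edges. Whenever several questions are allowed, we ask the first in some fixed order.

In the first phase, we keep asking about new edges that are disjoint from all the edges found so far. At its end, the edges found form a matching with some vertex set $V_0$, and we know that every edge of $\Gamma$ meets $V_0$. We then ask about all remaining edges inside $V_0$.

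In the second phase, we maintain a set $V_1\subseteq T-V_0$, initially empty, such that all edges inside $V_0\cup V_1$ have been examined and $V_1$ can be matched into $V_0$. We keep asking about new edges $\{v,i\}$ such that $v\in V_0$, $i\notin V_0\cup V_1$, and $V_1$ can be matched into $V_0-v$. After a positive answer, we add $i$ to $V_1$ and ask about all remaining edges from $i$ to $V_0$.

When no questions remain, the graphs consistent with the answers form an interval $[\Gamma_0,\Gamma_1]$. The set of non-isolated vertices of $\Gamma_0$ is $V=V_0\cup V_1$, and every edge of $\Gamma_1$ meets it. Let $\Gamma$ lie in this interval. By construction, $V_1$ is a maximal subset of $T-V_0$ that $\Gamma$ can match into $V_0$. Augmenting paths never uncover a vertex, so some maximum matching of $\Gamma$ covers $V_1$. By maximality it covers no other vertex outside $V_0$, and so it lies in $\Gamma_0$. Thus $\mu$ is constant on the interval. If its value is at most $r$, then $|V_0|\leq2r$ and $|V_1|\leq r$.

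Order the intervals lexicographically by their sequences of answers, with ``yes'' before ``no''. Adding edges to a graph cannot move it to a later interval, so the union of any initial segment is an upper set. The unions of these sets with $\cU_r$ form the required chain.
\end{proof}

\begin{proposition}\label{quotient}
If $|T|>3r+2j$, then $\HH_j(T;R/J^r)=0$.
\end{proposition}

\begin{proof}
Lemma~\ref{tree} gives a filtration of the coefficient system $R/J^r$. By the long exact sequence in hyperhomology, it suffices to treat the subquotient $N$ belonging to one interval $[\Gamma_0,\Gamma_1]$. We have $N_U=0$ unless $V\subseteq U$. When $V\subseteq U$, multiplication by $\prod_{e\in\Gamma_0}(t_e-1)$ gives an isomorphism
$$\Z[t_e^{\pm1}:e\in\Gamma_1,\ e\subseteq U]\;\cong\;N_U,$$
where all other variables act as $1$. These isomorphisms respect the structure maps.

Put $L=T-V$ and fix the coordinates indexed by $V$. We may assume they are distinct, since otherwise all the sheaves vanish. Let $X$ be the plane punctured at these points. For $i\in L$, let $X_i\to X$ be the cover obtained by adjoining $\log(z-z_v)$ for each $v$ with $\{i,v\}\in\Gamma_1$. It is connected because the punctures are distinct.

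No edge of $\Gamma_1$ lies in $L$. So on this copy of $\C^L$, the complex $\Tot N$ is the total complex of the cube in Proposition~\ref{line}, tensored with a free abelian group. By (S2),
$$\delta(\Tot N)\geq|L|/2\geq(|T|-3r)/2>j.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
Let $|T|>8j$. By Lemma~\ref{split}, we must show that $\Br_j(T;\Z)=0$.

Suppose first that $m=0$, and take $r=2j$. By Lemma~\ref{collapse}, a Brunnian class $x\in H_j(F_T;R_T)$ lifts to $\HH_j(T;R)$. Its image in $H_j(F_T;R_T/J^r_T)$ then comes from $\HH_j(T;R/J^r)$, which vanishes by Proposition~\ref{quotient}. Hence $x$ comes from $H_j(F_T;J_T^r)$, and $x=0$ by Proposition~\ref{null}.

Now let $m\geq1$. The group $M=K_T(m)/K_T(0)$ is free abelian on the classes of the $A_e^m$. The endomorphisms $\epsilon_a$ from the proof of Lemma~\ref{split} act on the Hochschild--Serre spectral sequence
$$E^2_{p,q}=H_p\big(M;H_q(K_T(0))\big)\Longrightarrow H_{p+q}(K_T(m)).$$
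Each $\epsilon_a$ fixes or kills each basis element of $M$, so it acts diagonally on the Koszul complex $\bigwedge^pM\otimes H_q(K_T(0))$ that computes $E^2$. By the case $m=0$, this group is spanned by elements that are fixed by all but at most $2p+8q$ of the $\epsilon_a$. Therefore the idempotent $\prod_{a\in T}(1-\epsilon_a)$ vanishes on $E^2_{p,q}$ when $p+q=j$. It is then nilpotent on $H_j(K_T(m))$, and hence zero. Its image is $\Br_j(T;\Z)$.
\end{proof}

\section{Proofs of Theorems~\ref{sharp}, \ref{levelfour} and~\ref{rankone}}\label{characters}

In this section, $\kk$ is a field. For a single character, every edge is either active or unramified. This lets us use the graph resolution and the slit filtration together, which is the source of the better bounds.

\begin{proof}[Proof of Theorem~\ref{rankone}]
The characters $\chi$ and $\chi^{-1}$ have the same graph, so by duality it suffices to treat homology. The local system $\chi$, extended by zero, is $\bigotimes_ez_e^*\cE_{\chi(A_e)}$, and the edges of $\Gamma_\chi$ are active.

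Choose $c(\chi)$ edges of $\Gamma_\chi$ that cover the support. By minimality, they form a disjoint union of stars. Let $r$ be the number of stars with one edge. Let $Z$ be the set of centres of the other stars, and $L$ the set of their leaves. Then $c(\chi)=r+|L|$.

Suppose that $i,k\in L$ are adjacent in $\Gamma_\chi$. Replacing the two chosen edges at $i$ and $k$ by $\{i,k\}$ would give a smaller cover, unless $i$ and $k$ are the only two leaves of one star. So the components of $\Gamma_\chi$ restricted to $L$ have at most two vertices.

By (S2) we may fix the coordinates indexed by $Z$, and we may assume they are distinct. By Proposition~\ref{slit}, applied to $T=[n]-Z$, it now suffices to prove that
$$\delta(\cP_U)\geq|L'|/2\qquad\text{for all }U\subseteq T,\text{ where }L'=U\cap L.$$
Fix the coordinates indexed by $U-L'$ as well. On $\C^{L'}$ the sheaf has the form $\kk_{O_E}\otimes\cQ$, where $E$ is the set of edges in $L'$ that are not in $\Gamma_\chi$, and $\cQ$ is the product of the other factors. By Lemma~\ref{graphres} and \eqref{count}, it is enough to show that
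$$\tp(\Delta_\pi;\cQ)\leq2v+\tfrac32u$$
for each partition $\pi$ of $L'$ with $u$ singletons and $v$ larger blocks.

Fix the positions of the larger blocks. If any fixed point outside $Z$ coincides with a point of $Z$, the sheaf vanishes. Otherwise it is an external tensor product over the components of $\Gamma_\chi$ restricted to the singletons, and there are at least $u/2$ components. Each factor is a rank one local system on a connected open subset of $\C$ or $\C^2$, extended by zero. It is nontrivial on the small loop in which a leaf circles its centre, so it has no $H_0$. By (S3), the fibre has $\tp\leq2u-u/2$. The claim follows from (S2).
\end{proof}

Next we account for the strands outside the support.

\begin{lemma}\label{inert}
Let $\chi$ be a character of $P_T$ with support $S$. Then $\chi$ is pulled back from $P_S$, and
$$H^*(F_T;\chi)\cong H^*(F_S;\chi)\otimes H^*(Y;\kk),$$
where $Y$ is the fibre of $F_T\to F_S$. Moreover, $H^j(F_T;\chi)$ is spanned by classes pulled back from the spaces $F_{S\cup U}$ with $U\subseteq T-S$ and $|S|+2|U|\leq4j$.
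\end{lemma}

\begin{proof}
The fibre $Y$ is a hyperplane complement, and its cohomology ring is generated by the restrictions of the winding number classes of the $z_e$ \cite{Brieskorn}. The isomorphism is then the Leray--Hirsch theorem. It shows that $H^j(F_T;\chi)$ is spanned by products of a class in $H^a(F_S;\chi)$ with $j-a$ winding number classes. Such a product involves at most $2(j-a)$ strands outside $S$. If it is nonzero, then $|S|\leq4a$ by Theorem~\ref{rankone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp} and Corollary~\ref{polynomial}]
Let $m\geq 2$, and let $\kk$ be algebraically closed with $m$ invertible. Then $H^j(K_T(m);\kk)$ is the sum of the groups $H^j(F_T;\chi)$ over the characters with $\chi^m=1$. If $|T|>4j$, Lemma~\ref{inert} shows that it is spanned by pullbacks from proper subsets of $T$. Dually, $\Br_j(T;\kk)=0$.

The group $\Br_j(T;\Z)$ is a finitely generated direct summand of $H_j(K_T(m);\Z)$, and $\Br_j(T;\Z)\otimes\kk$ embeds in $\Br_j(T;\kk)$. Letting $\kk$ vary gives $\Br_j(T;\Z)\otimes\Z[1/m]=0$. Example~\ref{extremal} below shows that $\Br_j([4j];\Z)$ has positive rank. This proves the theorem. The corollary follows from these facts, Theorem~\ref{integral} and Lemma~\ref{split}, with $G_k=\Br_j([k];\Z)$.
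\end{proof}

\begin{proof}[Proof of Corollary~\ref{charvar}]
By Lemma~\ref{inert}, the lowest degree in which $H^*(F_U;\chi)$ is nonzero is the same for all $U$ containing the support. With Theorem~\ref{rankone}, this proves the first statement.

It also reduces the second statement to $n=4$. We have $P_4\cong\Z\times\pi_1(M_{0,5})$. If $\chi\neq1$ and $H^1(P_4;\chi)\neq0$, then $\chi$ kills the centre and $H^1(P_4;\chi)=H^1(M_{0,5};\chi)$. Regarding all five points as finite gives a surjection $P_5\to\pi_1(M_{0,5})$, and inflation is injective on $H^1$. By Theorem~\ref{rankone}, one of the five points lies outside the support of the pulled back character. So $\chi$ factors through the corresponding forgetful map $M_{0,5}\to M_{0,4}=\C-\{0,1\}$.

Conversely, the five forgetful maps are permuted transitively by automorphisms of $M_{0,5}$. To compute $H^1$ for a nontrivial character pulled back along one of them, we may therefore assume that it forgets one of $z_1,\dots,z_4$. Lemma~\ref{inert} then gives $H^1(P_4;\chi)=H^1(P_3;\chi)=H^1(M_{0,4};\chi)\cong\C$.
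\end{proof}

We now recall the representation theory of $\cZ_n$. The characters of $P_n/B_n[4]\cong(\Z/2)^{\binom n2}$ correspond to graphs on $[n]$. From each isomorphism class of graphs without isolated vertices, choose a representative $I$ with vertex set $[s]$ for some $s\geq0$. For $n\geq s$, let $\chi_I$ be the corresponding character and let $\cZ_n^I\subseteq\cZ_n$ be its stabilizer. Deleting the last $n-s$ strands, and recording how they are permuted, gives a surjection $\cZ_n^I\to\cZ_s^I\times S_{n-s}$. Let $V(\lambda)_k$ be the irreducible $S_k$-representation of shape $(k-|\lambda|,\lambda)$.

\begin{theorem}[Kordek--Margalit {\cite[Theorem 1.4]{KM}}]
The irreducible complex representations of $\cZ_n$ are, without repetition,
$$V_n(\rho,\lambda)=\Ind_{\cZ_n^I}^{\cZ_n}\big(\rho\boxtimes V(\lambda)_{n-s}\big),$$
where $I$ is as above and $\rho$ is an irreducible $\chi_I$-isotypic representation of $\cZ_s^I$.
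\end{theorem}

A sequence of $\cZ_n$-representations $W_n$ with equivariant maps $W_n\to W_{n+1}$ is \emph{uniformly representation stable for $n\geq N$} if three conditions hold in that range. The maps are injective, the $\cZ_{n+1}$-orbit of the image spans $W_{n+1}$, and the multiplicity of each $V_n(\rho,\lambda)$ is independent of $n$. We use the maps $\iota_*$ on homology and $p^*$ on cohomology.

\begin{theorem}[Church--Ellenberg--Farb {\cite[Theorem 4.1.5]{CEF}}]\label{FIsharp}
Let $\FI\sharp$ be the category of finite sets and partially defined injections. Sending a sequence of symmetric group representations $(G_u)_{u\geq0}$ to the functor $U\mapsto\bigoplus_{U'\subseteq U}G_{U'}$ is an equivalence onto the category of $\FI\sharp$-modules.
\end{theorem}

Suppose that a complex $\FI\sharp$-module $\cV$ is generated in degrees $\leq d$. By Theorem~\ref{FIsharp}, so is every $\FI\sharp$-submodule. By Pieri's rule, the multiplicity of $V(\lambda)_k$ in $\cV_k$ is independent of $k$ for $k\geq2d$.

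\begin{proof}[Proof of Theorem~\ref{levelfour}]
Write $\widetilde F_T$ for the mod $2$ abelian cover of $F_T$. Fix $I$ with vertex set $S=[s]$. For a finite set $U$, put
$$Y_U=\widetilde F_S\times_{F_S}F_{S\sqcup U}.$$
We may forget or relabel the points indexed by $U$. We may also add new ones on the positive real axis, beyond the largest modulus of the existing points. As in \cite[Proposition 6.4.2]{CEF}, these maps satisfy the relations of $\FI\sharp$ up to homotopy; here the homotopies move only the added points. The maps commute with the action of $\cZ_s$. Hence the $\chi_I$-isotypic parts $\cV_U\subseteq H^j(Y_U;\C)$ form an $\FI\sharp$-module with a commuting action of $\cZ_s^I$.

Pullback along the finite cover $\widetilde F_{S\sqcup U}\to Y_U$ identifies $\cV_U$ with the $\chi_I$-isotypic part of $H^j(B_n[4];\C)$, where $n=s+|U|$. This part is $H^j(F_{S\sqcup U};\chi_I)$. By Lemma~\ref{inert}, $\cV$ vanishes if $s>4j$, and otherwise it is generated in degrees $\leq(4j-s)/2$.

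The $\chi_I$-isotypic part of $V_n(\rho,\lambda)$ is $\rho\boxtimes V(\lambda)_{n-s}$. So the multiplicity of $V_n(\rho,\lambda)$ in $H^j(B_n[4];\C)$ equals that of $V(\lambda)_{n-s}$ in the $\FI\sharp$-module $\mathrm{Hom}_{\cZ_s^I}(\rho,\cV)$. It is constant once $n-s\geq4j-s$, that is, for $n\geq4j$. The bound on generators also gives the spanning condition, and $p^*$ is split injective. This proves the statement for cohomology.

For homology, the multiplicities are obtained by duality, since $V_n(\rho,\lambda)^*=V_n(\rho^*,\lambda)$. The other two conditions follow from Lemma~\ref{split} and Theorem~\ref{sharp}.

Every homomorphism between pure braid groups preserves the kernels of the mod $2$ abelianizations. Thus each structure map $Y_U\to Y_{U'}$ lifts to a map $\widetilde F_{S\sqcup U}\to\widetilde F_{S\sqcup U'}$, and pullback along the lift preserves products of degree one classes. The Albanese classes therefore form a $\cZ_s^I$-invariant $\FI\sharp$-submodule of $\cV$, and the argument for cohomology applies to it unchanged. Optimality is shown by the following example.
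\end{proof}

\begin{example}\label{extremal}
The number $4j$ cannot be lowered in any of our results. Let $m\geq2$ and let $\zeta\in\C$ be a primitive $m$th root of unity. Let $\psi$ be the character of $P_4$ given by $\zeta$ raised to the winding number about $0$ of the cross-ratio
$$\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}.$$
Its graph is a $4$-cycle, and $H^1(P_4;\psi)\neq0$ because $\psi$ is pulled back along a surjection onto a free group of rank two.

Divide $4j$ strands into $j$ consecutive groups of four, and let $\chi$ be the pullback of $\psi^{\boxtimes j}$ along the split surjection $P_{4j}\to(P_4)^j$. By the K\"unneth formula, $H^j(P_{4j};\chi)$ contains a nonzero product of degree one classes. Here $c(\chi)=2j$, and the support of $\chi$ consists of all $4j$ strands. No class in this isotypic component is pulled back from fewer strands, so $\Br_j([4j];\C)\neq0$. When $m=2$, we obtain a constituent of $H^j_{\mathrm{Alb}}(B_{4j}[4];\C)$ with $s=4j$, which cannot occur for any smaller $n$.
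\end{example}

\end{document}
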